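\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbar}{\bar\partial}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{Counting Holomorphic Sections of Lefschetz Fibrations and Surface Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compute the numbers that fixed point Floer theory assigns to a closed base. For every relatively minimal Lefschetz fibration with fibers of genus at least two, over a closed surface of genus $h\neq1$, we determine the signed count of rigid $J$-holomorphic sections in each homotopy class. The count is always $0$ or $\pm1$, and it can be read off from the action of the monodromy on the circle at infinity of the fiber. For a surface bundle, it is nonzero exactly when this action is semiconjugate to a lift of a Fuchsian group to $SL_2(\R)$, and the sign is then given by an Arf invariant. As a consequence we obtain the Seiberg--Witten invariants of section classes. The proof expresses the count as a Leray--Schauder degree on a bundle of Poincar\'e discs, and combines neck stretching with a congruence for finite covers.
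\end{abstract}
\tableofcontents

\section{Introduction}
This paper determines, from the monodromy, the signed number of pseudoholomorphic sections of a four-dimensional Lefschetz fibration over a closed surface.

\subsection{Fixed point Floer homology and holomorphic sections}
Fixed point Floer theory assigns a group $HF_*(\phi)$ to a surface symplectomorphism $\phi$. Counts of holomorphic sections organize these groups into a field theory \cite{Se03}. A bundle over a pair of pants gives a product or a coproduct, a Lefschetz fibration over a disc gives an element, and a fibration over a closed surface gives numbers.

The groups are known for all mapping classes, by work that began with Seidel \cite{Se96} and was completed by Cotton-Clay \cite{CC}. Yao and Zhao \cite{YZ} computed the product and coproduct for the powers of one Dehn twist, and raised the question of more general monodromies. For later work on Dehn twists see \cite{JYZ1,JYZ2}. One reason for wanting such operations, stated by Hutchings and Sullivan \cite{HS}, is that composing them should give Seiberg--Witten invariants of fibered $4$-manifolds. Here we compute the numbers for a closed base directly, with no restriction on the monodromy.

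Throughout, $\pi:X\to B$ is a Lefschetz fibration of a closed oriented $4$-manifold over a closed connected oriented surface of genus $h$. The fibers are connected of genus $g\ge2$. Each singular fiber has one node, with essential vanishing cycle. We allow the case of a \emph{surface bundle}, in which there are no singular fibers. We write $B^\circ$ for the set of regular values and $\Ver=\ker d\pi$. Sections are smooth, and homotopies are through sections.

The $J$-holomorphic sections homotopic to a section $\sigma$ have Fredholm index $2(\sigma^2+1-h)$, where $\sigma^2$ is the self-intersection number. When $\sigma^2=h-1$, their signed count is an integer
\[
N(\sigma)\in\Z
\]
which does not depend on the generic almost complex structure $J$; see Section \ref{setup}.

\subsection{The circle at infinity}
Give the smooth fibers hyperbolic metrics. For $z\in B^\circ$, consider the universal cover of the fiber over $z$, based at $\sigma(z)$. The circles at infinity of these covers form a flat circle bundle over $B^\circ$, whose holonomy is Nielsen's action of the monodromy. Geodesic rays from the base point identify this bundle with the unit circle bundle $M$ of $L=\sigma^*\Ver$.

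Let $G$ be the group of increasing homeomorphisms of $\R$ that commute with $T(x)=x+1$. Once $L$ is trivialized along a loop, the holonomy of the loop is an element of $G$. We call an element of $G$ \emph{elliptic} if it has no fixed point on $\R/\Z$.

Choose disjoint one-holed tori $S_1,\dots,S_h\subset B^\circ$ and trivialize $L$ over each. Choose two simple loops generating $\pi_1(S_i)$, with holonomies $a_i$ and $b_i$, so that the holonomy of the oriented boundary $\partial S_i$ is
\[
c_i=a_i^{-1}b_i^{-1}a_ib_i .
\]
When $c_i$ is elliptic we define a number $w_i=w(a_i,b_i)$. If $a_i$ or $b_i$ is elliptic, set $w_i=0$. Otherwise multiply $a_i$ and $b_i$ by powers of $T$ so that both have fixed points in $\R$, and set
\begin{equation}\label{wdef}
w_i=\#\big\{\text{components of }\{x:a_i(x)>x\}\text{ that contain a fixed point of }b_i\big\}/T .
\end{equation}

\subsection{Main results}

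\begin{theorem}\label{lefschetz}
Suppose that $h\ne1$ and that $\sigma$ is a section with $\sigma^2=h-1$. If every $c_i$ is elliptic and every $w_i$ is $0$ or $2$, then
\[
N(\sigma)=\prod_{i=1}^h(1-w_i).
\]
In all other cases $N(\sigma)=0$.
\end{theorem}

For $h=0$ the conditions are vacuous and $N(\sigma)=1$. For surface bundles the conditions turn out to be very rigid.

\begin{definition}
Let $X\to B$ be a surface bundle with $h\ge2$. A section $\sigma$ with $\sigma^2=h-1$ is \emph{spin-Fuchsian} if there are
\begin{itemize}
\item a representation $\varrho:\pi_1(B)\to SL_2(\R)$ whose projection to $PSL_2(\R)$ is discrete and faithful, and
\item a continuous monotone degree one map from the circle at infinity to the circle of rays in $\R^2$, which intertwines the holonomy with $\varrho$.
\end{itemize}
\end{definition}

A lift of a Fuchsian group to $SL_2(\R)$ is the same thing as a spin structure on $B$. Its quadratic form $q_\sigma$ takes the value $1$ on an essential simple closed curve exactly when the holonomy of the curve has a fixed point on the circle.

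\begin{theorem}\label{bundle}
Let $X\to B$ be a surface bundle with $h\geq2$, and let $\sigma^2=h-1$. Then
\[
N(\sigma)=\begin{cases}(-1)^{\Arf(q_\sigma)}&\text{if $\sigma$ is spin-Fuchsian,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

Spin-Fuchsian sections occur, for example, in Atiyah--Kodaira bundles with the orientation of the base reversed; see Section \ref{applications}. Let $\mathfrak s_0$ be the canonical spin$^c$ structure of a symplectic form adapted to the fibration.

\begin{cor}\label{sw}
Suppose that $h\ge2$, that $b_2^+(X)>1$, and that all fibers are irreducible. If $A\in H_2(X;\Z)$ is the class of a section, then
\[
SW_X(\mathfrak s_0+\mathrm{PD}(A))=\pm\sum N(\sigma).
\]
The sum runs over the homotopy classes of sections of square $h-1$ that represent $A$, and its terms are given by Theorems \ref{lefschetz} and \ref{bundle}.
\end{cor}

\begin{cor}\label{existence}
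\leavevmode
\begin{enumerate}
\item If $h=0$, then for every fibered $J$, each section of square $-1$ is homotopic to exactly one $J$-holomorphic section.
\item A surface bundle has finitely many homotopy classes of spin-Fuchsian sections, and each contains a $J$-holomorphic section for every fibered $J$. A holomorphic surface bundle has none.
\end{enumerate}
\end{cor}

\begin{remark}
The circle at infinity was used to study Euler classes of surface bundles by Morita \cite{Mo}, and to study sections of Lefschetz fibrations by Smith \cite{Sm}. For the possible values of $\sigma^2$ see \cite{BKM}. Donaldson--Smith \cite{DS} and Usher \cite{Us} relate Gromov invariants to counts of sections of associated fibrations. Pedrotti and Perutz have described in talks a project to count sections over a disc; see \cite{Pe} for related work on Dehn twists. We know of no earlier formula for $N(\sigma)$ with general monodromy.
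\end{remark}

\begin{remark}
The sign in Theorem \ref{bundle} is the one that Lee and Parker \cite{LP} found for a canonical curve in a K\"ahler surface, and Lemma \ref{linear} uses their computation. The actions in Theorem \ref{bundle} are among those that Mann \cite{Man} proved to be rigid, following Matsumoto \cite{Mat}. The idea of identifying a rotation quasimorphism from subsurfaces in finite covers appears in work of Calegari \cite{Ca}.
\end{remark}

\subsection{Strategy of the proof}
Sections homotopic to $\sigma$ lift to the bundle of universal covers of the fibers, which is a bundle of Poincar\'e discs. The Cauchy--Riemann equation extends continuously to the closed discs, and we show that no solution touches their boundary. Hence $N(\sigma)$ is a Leray--Schauder degree.

The vanishing statements come from stretching necks. We represent every mapping class by a fractional Dehn twist followed by a near isometry. For this representative, Conley--Zehnder indices agree with twice the translation numbers at infinity, up to a universal error. If $N(\sigma)\ne0$, it follows that every subsurface $S\subset B$ carries Euler number close to $-\chi(S)/2$. A congruence for the degree lets us repeat the argument in finite covers, where the error becomes negligible. For a surface bundle, the resulting equalities force $\sigma$ to be spin-Fuchsian.

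To compute the remaining degrees, we cut $B$ along the curves $\partial S_i$. Along a long neck with elliptic holonomy, the connection can be changed freely as long as the holonomy stays elliptic. The pieces can therefore be deformed independently, until the equation either has no solution or has one explicit solution.

\subsection{Directions for future work}
\textbf{The torus as base.} Our argument does not cover $h=1$. In that case $L$ is trivial and the holonomy can have a global fixed point, so solutions can lie in the boundary of the disc bundle.

\textbf{Multisections.} Corollary \ref{sw} treats only classes of sections. The other Seiberg--Witten invariants involve branched multisections and fiber components, and belong to periodic Floer homology. It would be interesting to know what the covering argument says about them.

\subsection{Organization of the paper}
Section \ref{setup} fixes conventions. Section \ref{escape} proves the ``no escape'' results and defines the degree. Section \ref{euler} derives the constraint on Euler numbers. Theorem \ref{lefschetz} is proved in Section \ref{count}. Theorem \ref{bundle} and the corollaries are proved in Section \ref{bundles}.

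\section{The setup}\label{setup}
From now on $h\ne1$ and $\deg L=\sigma^2=h-1$. In particular $\deg L\ne0$.

For $f,f'\in G$ we write $f\le f'$ or $f<f'$ if the inequality holds at every point. Let $\rot:G\to\R$ be the translation number. We use the following standard facts \cite{Gh}. The function $\rot$ is monotone, homogeneous and invariant under semiconjugacy, and
\begin{equation}\label{defect}
|\rot(ff')-\rot f-\rot f'|\le1 .
\end{equation}
An element $f$ is elliptic if and only if $\rot f\notin\Z$, and then $T^k<f<T^{k+1}$ for some integer $k$. The set $G$ is convex. Convolution with a narrow Gaussian approximates each element of $G$ by a diffeomorphism, preserves inequalities, and fixes translations.

For a loop $\gamma$ in $B^\circ$ and a trivialization $\tau$ of $L$ along it, let $\rot_\tau(\gamma)$ be the translation number of the holonomy. Let $S\subset B$ be a compact subsurface with nonempty boundary contained in $B^\circ$. Trivialize $L|_S$ by $\tau$ and put
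\[
e(S)=\sum_{\gamma\subset\partial S}\rot_\tau(\gamma),
\]
using the boundary orientation. This does not depend on $\tau$. If $S'$ is the complementary subsurface, comparing the two trivializations gives
\begin{equation}\label{additive}
e(S)+e(S')=\deg L=h-1 .
\end{equation}

Near each critical value, with local coordinate $z$, we identify $X$ with a holomorphic plumbing family. This is the union of a neck $\{xy=z,\ |x|,|y|<1\}$ and a \emph{product part}, which is a disc times a fixed Riemann surface with boundary. After a homotopy, $\sigma$ is a constant section of the product part there. An almost complex structure $J$ is \emph{fibered} if it agrees with these models near the singular fibers, induces the orientation of the fibers, and makes $\pi$ holomorphic for a positively oriented complex structure $j$ on $B$.

The dual of $\Ver$ extends over the nodes as the relative canonical bundle $K_{X/B}$. This bundle has a unitary connection with curvature $-i\omega$, where $\omega$ is positive on the complex lines in $\ker d\pi$. Indeed, over $B^\circ$ one can extend the Levi-Civita connections of the hyperbolic fibers, and near a singular fiber $K_{X/B}$ is relatively ample. Such local choices patch by a partition of unity on $B$.

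The form $\omega+C\pi^*\omega_B$ tames $J$ for large $C$, and $\int_\sigma\omega=-2\pi\sigma^2$. No fiber contains a holomorphic sphere. So Gromov compactness shows that the space of all $J$-holomorphic sections of square $h-1$ is compact. For generic $J$ it is a finite set of regular points. The sign of a point is the mod $2$ spectral flow from its linearized operator to a complex linear one. The signed count in the homotopy class of $\sigma$ is $N(\sigma)$, and the usual cobordism argument shows that it is independent of $J$; see \cite{MS,Se03}.

\section{The ``no escape'' results}\label{escape}

\subsection{The bundle of Poincar\'e discs}
Fix a fibered $J$. Give each fiber, with its node removed, the complete hyperbolic metric in its conformal class. Let $D\subset L$ be the open unit disc bundle, so that $M=\partial\bar D$. There is a unique map $\Pi:D\to X$ which on each disc is the holomorphic universal covering based at $\sigma$, with derivative at $0$ a positive multiple of the identity. Over a critical value its image is the component of the smooth locus that meets $\sigma$. The hyperbolic metrics converge away from the node as the fiber degenerates \cite{Wo}, so $\Pi$ is continuous.

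Fix a unitary connection $\nabla$ on $L$. Near a critical value we use the unit frame of $L$ proportional to a constant vector. We declare this frame to be smooth and parallel, and we put
\[
\ell=1/\log(1/|z|).
\]
Let $\mathfrak m$ be a positive continuous function on $B^\circ$ which equals $\ell^{5/4}/|z|$ near each critical value.

\begin{definition}
A \emph{field} is a continuous map $V:\bar D|_{B^\circ}\to T^*B\otimes_\R L$ over $B^\circ$ with $\|V\|:=\sup|V|/\mathfrak m<\infty$. A \emph{solution} is a continuous section $u$ of $\bar D$ that satisfies
\begin{equation}\label{cr}
(\nabla u-V(u))^{0,1}=0
\end{equation}
weakly. It is \emph{horizontal} if $\nabla u=V(u)$. The field is \emph{confining} if no solution on $B$ meets $M$.
\end{definition}

We regard a field as the nonlinear connection $\nabla-V$, so a change of $\nabla$ is absorbed into $V$.

Choose a $J$-invariant horizontal distribution on $X|_{B^\circ}$. Near a singular fiber, take the product distribution on the product part. On the neck, in the coordinates $(z,x)$, take the complex line spanned by
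\begin{equation}\label{lift}
\partial_z+\chi\Big(\frac{\log|x|}{\log|z|}\Big)\frac xz\,\partial_x ,
\end{equation}
where $\chi=0$ on $[0,\frac13]$ and $\chi=1$ on $[\frac23,1]$. Write the pullback of this connection by $\Pi$ as $\nabla-V_X$.

\begin{lemma}\label{disc}
The map $V_X$ extends to a field with the following properties.
\begin{enumerate}
\item The leaves of the flat structure on $M$ are $C^1$ and horizontal. Over compact subsets of $B^\circ$, any two points $\zeta,\zeta'$ of a fiber of $\bar D$ satisfy
\[
|V_X(\zeta)-V_X(\zeta')|\le C|\zeta-\zeta'|\log(10/|\zeta-\zeta'|).
\]
\item Near a critical value $|V_X|\le C\ell^{3/2}/|z|$, and $V_X$ is holomorphic in $\zeta$ for $|\zeta|<1-C\ell$.
\item The map $u\mapsto\Pi\circ u$ is a bijection from solutions contained in $D$ to $J$-holomorphic sections homotopic to $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Trivialize $X$ smoothly over a small disc in $B^\circ$. The identity maps between fibers lift to quasiconformal homeomorphisms $\Phi_z$ of the unit disc, whose Beltrami coefficients depend smoothly on $z$ in $L^\infty$. By the Ahlfors--Bers theorem \cite{AB}, $\Phi_z$ depends smoothly on $z$ as a continuous map of the closed disc. The leaves are the sections $z\mapsto\Phi_z(\xi)$ with $|\xi|=1$.

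The components of $(d_z\Phi_z)\circ\Phi_z^{-1}$ are continuous vector fields on the closed disc, tangent to its boundary, with bounded $\dbar$-derivative. They differ from the components of $V_X$ by infinitesimal rotations and by lifts of vector fields on the compact fiber. Such lifts are $O(1-|\zeta|)$ and also have bounded $\dbar$-derivative. After reflection in the unit circle, each component of $V_X$ is therefore locally a holomorphic function plus the Cauchy transform of a bounded function. This gives the stated modulus of continuity.

(2) By \eqref{lift}, the fiberwise derivative $\mu=\dbar V_X$ is bounded by $C\ell/|z|$. It is supported on the preimage of the middle third of the neck. By the Schwarz lemma, the circles $|x|=\mathrm{const}$ there have hyperbolic length at most $C\ell$, and they are essential. The injectivity radius at $\sigma$ is bounded below, and the logarithm of $\sinh$ of the injectivity radius is $1$-Lipschitz. So the support of $\mu$ has hyperbolic distance at least $\log(1/\ell)-C$ from $0$. It therefore lies in $\{1-|\zeta|\le C\ell\}$, and has Euclidean area at most $C\ell$.

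Extend $V_X$ to the sphere by reflection. The Cauchy transform of the extended $\mu$ is bounded by
\[
C\,\sup|\mu|\cdot(\text{area of the support})^{1/2}\le C\ell^{3/2}/|z| .
\]
It differs from $V_X$ by a quadratic polynomial in $\zeta$. This polynomial is determined by the reflection symmetry and by the normalizations $V_X(0)=0$ and $\partial_\zeta V_X(0)\in\R$. Hence it satisfies the same bound on the unit disc.

(3) A solution in $D$ is homotopic to the zero section. Its image is continuous and is holomorphic over $B^\circ$, so it is holomorphic everywhere. Conversely, a homotopy of sections starting at $\sigma$ lifts through $\Pi$.

If a section had two lifts, the monodromy would fix a nontrivial element of the fundamental group of the fiber. The attracting endpoint of this element would give a flat section of $M$ over $B^\circ$. By (2), this section has winding number zero around each critical value. That contradicts $\deg L\ne0$.
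\end{proof}

\subsection{The maximum principle}
A smooth field tangent to $M$ restricts to a connection on the circle bundle $M$. In a local trivialization with fiber coordinate $\theta\in\R/\Z$, this connection is the kernel of $\alpha=d\theta-v$, where $v$ is a $\theta$-dependent $1$-form on $B$. We call it \emph{convex} where $d\alpha\ge0$ on $\ker\alpha$, oriented as the base. Flat connections are convex.

We need the equation on three kinds of connected Riemann surfaces $\Sigma$, each with a Lipschitz map to $B$:
\begin{enumerate}
\item[(a)] $B$ itself;
\item[(b)] a compact subsurface $S$ with half-infinite cylinders attached, each cylinder projecting onto its boundary circle in $B^\circ$;
\item[(c)] $\R\times S^1$, projecting onto a circle in $B^\circ$.
\end{enumerate}
In each case we pull back the field and consider \eqref{cr} on $\Sigma$. The complex structure is always the given one near the critical values.

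\begin{lemma}[Maximum principle]\label{mp}
Let $V$ be either $V_X$ or a smooth field tangent to $M$. In the second case, assume that the boundary connection is convex over $B$ in case (a), and over $S$ in case (b). If a solution on $\Sigma$ meets $M$, then it is contained in $M$ and is horizontal.
\end{lemma}

\begin{proof}
\emph{The smooth case.} Near a point where $|u|=1$, write $u=e^{2\pi(r+i\theta)}$ with $r\le0$. Let $\hat u$ be the radial projection of $u$ to $M$. Since $V$ is smooth and tangent to $M$, equation \eqref{cr} reads
\[
\hat u^*\alpha=*dr+r\beta,
\]
where $\beta$ is a bounded $1$-form. By convexity, the pullback of $d\alpha$ is the sum of a nonnegative $2$-form and $\hat u^*\alpha\wedge\beta'$, with $\beta'$ bounded. On a cylinder the first summand is zero. Hence, weakly,
\[
d(*dr+r\beta)\ge(*dr+r\beta)\wedge\beta' .
\]
So $-r$ is a nonnegative supersolution of a divergence form elliptic operator with bounded coefficients. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, it vanishes near each of its zeros. Thus $r\equiv0$, and then $\hat u^*\alpha=0$.

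\emph{The field $V_X$ at a regular value.} Suppose that $|u(z_0)|=1$. Let $u_0$ be the local leaf through $u(z_0)$, and put $q=1-u/u_0$. Then $q(z_0)=0$ and $\re q\ge0$. By Lemma \ref{disc}(1),
\[
|\dbar q|\le C|q|\log(10/|q|).
\]
For $0<\eta<1$, the function $\psi=\log(q+\eta)$ therefore satisfies $|\im\psi|\le\pi/2$ and $|\dbar\psi|\le C\log(10/\eta)$.

On the disc of radius $r$ about $z_0$, the Cauchy transform of $\dbar\psi$ is at most $Cr\log(10/\eta)$. Subtract it from $\psi$, and apply the Borel--Carath\'eodory inequality to the holomorphic remainder. On the disc of radius $r/2$ we get
\[
|\psi-\log\eta|\le C'\big(1+r\log(10/\eta)\big).
\]
Choose $r$ with $C'r\le\frac12$. Then $|q+\eta|\le C''\sqrt\eta$ on this disc. Letting $\eta\to0$ shows that $u=u_0$ near $z_0$. The complement of the critical values is connected, so the conclusion follows.

\emph{The field $V_X$ at a critical value.} It remains to show that if $|u|<1$ on a punctured neighborhood of a critical value $0$, then $|u(0)|<1$. The holomorphic section $u'=\Pi\circ u$ defines a family of pointed curves over the punctured disc. The classifying map of such a family extends to the Deligne--Mumford compactification \cite{Im}. The singular fiber maps finite-to-one to $\overline{\mathcal M}_{g,1}$, so $u'$ extends holomorphically over $0$. Being a section, it passes through a smooth point of the singular fiber.

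The monodromy around a small circle is a Dehn twist supported in a thin annulus that misses both $\sigma$ and $u'$. The lifts of this annulus cut the universal cover of the fiber into regions. Consider the lift of the twist that is the identity on the region of the base point. It acts on each adjacent region by a nontrivial deck transformation, and it moves every other region off itself. Since $u$ is single-valued around the circle, it lies in the region of the base point.

Thus $u(z)$ is represented by a path from $\sigma(z)$ to $u'(z)$ that stays away from the node, in a homotopy class independent of $z$. Such a path can be chosen with bounded hyperbolic length. So $|u(0)|<1$.
\end{proof}

\subsection{The degree}
Since $\deg L=h-1$, we may choose $\nabla$ so that $\dbar=\nabla^{0,1}$ is invertible. The kernel of $\dbar^{-1}$ is $O(1/|z-z'|)$. Near a critical value, $\mathfrak m$ decreases with $|z|$ and $\mathfrak m/|z|$ is integrable. So the functions $\mathfrak m(z')/|z-z'|$ of $z'$ are uniformly integrable. It follows that $\dbar^{-1}$ takes forms bounded by $\mathfrak m$ to an equicontinuous family, and that
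\[
\mathcal K(u)=\dbar^{-1}\big(V(u)^{0,1}\big)
\]
is a continuous compact map on the closed unit ball of $C^0(B;L)$.

For a confining field, let $\deg V$ be the Leray--Schauder degree of $1-\mathcal K$ on this ball. It is invariant under deformations of $V$ and $j$ through confining data. Changing $\nabla$ composes $1-\mathcal K$ with an invertible complex linear operator of the form identity plus compact, which does not affect the degree.

\begin{proposition}\label{degree}
The field $V_X$ is confining, and $\deg V_X=N(\sigma)$.
\end{proposition}

\begin{proof}
By Lemma \ref{mp}, a solution meeting $M$ would be a nowhere zero section of $L$. So $V_X$ is confining. Take $J$ generic. By Lemma \ref{disc}(3), the zeros of $1-\mathcal K$ are the sections counted by $N(\sigma)$.

By Lemma \ref{disc}(2) and the Cauchy estimates, $\mathcal K$ is $C^1$ near each zero. The fiberwise derivative of $\Pi$ is a continuous complex linear bundle isomorphism. It intertwines the linearization of \eqref{cr} with the usual linearized operator. Scaling the antilinear parts of both operators to zero shows that the local degree equals the sign defined by spectral flow.
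\end{proof}

\subsection{Long necks with elliptic holonomy}
Let $\mathcal A$ be a finite collection of disjoint annuli $[0,1]_s\times S^1_t\subset B^\circ$, with $j$ standard near each. Fix a smooth function $\beta(s)\ge0$ which is positive exactly on $(0,1)$. To \emph{stretch an annulus by $R\ge0$} means to use on it the conformal class of $(1+R\beta(s))^2ds^2+dt^2$.

\begin{definition}
The pair $(V,\mathcal A)$ is \emph{admissible} if
\begin{enumerate}
\item $V$ is either $V_X$, or a smooth field tangent to $M$ that is convex outside the interiors of the annuli, and
\item the holonomy on $M$ around every circle $\{s\}\times S^1$ in the annuli is elliptic.
\end{enumerate}
\end{definition}

\begin{lemma}\label{neck}
For an admissible pair there are $R_0$ and $\epsilon>0$ with the following property. If each annulus is stretched by at least $R_0$, then every field $V'$ with $\|V'-V\|<\epsilon$ is confining. An annulus over which the boundary connection of $V$ is flat may be stretched by any $R\ge0$. The constants can be chosen uniformly for compact families of admissible pairs and complex structures.
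\end{lemma}

\begin{proof}
The norm is measured before stretching, and stretching only decreases the pointwise norms of $1$-forms. Suppose that the lemma fails. Then there are fields $V_k\to V$ and solutions $u_k$ meeting $M$ at points $z_k$. We may assume that the stretching parameters converge in $[0,\infty]$, and tend to $\infty$ on the annuli that are not flat.

After passing to a subsequence, the stretched surfaces based at $z_k$, together with their maps to $B$, converge to a surface $\Sigma$ of type (a), (b) or (c). We have $|u_k|\le1$ and $|\dbar u_k|\le C\mathfrak m$. So a subsequence converges locally uniformly to a solution $u$ for $V$ on $\Sigma$, and $u$ meets $M$. By Lemma \ref{mp}, $u$ is a horizontal section of $M$. In case (a) this contradicts $\deg L\neq0$. In cases (b) and (c) it gives a fixed point of an elliptic holonomy.
\end{proof}

We write $\deg(V,\mathcal A)$ for the degree after large stretching. Lemma \ref{neck} has four consequences.
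\begin{itemize}
\item The degree is invariant under homotopy of admissible pairs and of $j$.
\item For smooth $V$, it depends only on the connection on $M$, because the smooth extensions of this connection form a convex set.
\item It is unchanged when a flat annulus with elliptic holonomy is added to $\mathcal A$ or removed from it.
\item If $(V_X,\mathcal A)$ is admissible, then $\deg(V,\mathcal A)=N(\sigma)$ for every admissible $V$ close enough to $V_X$.
\end{itemize}

\section{The Euler numbers of subsurfaces}\label{euler}
In this section $h\ge2$. For a prime $p$, a \emph{$p$-cover} of $B$ is a finite tower of connected cyclic covers of degree $p$. Every normal cover of $p$-power degree is one. We pull back $X$ and $\sigma$ to such covers; the pulled-back section again has index zero.

\begin{theorem}\label{half}
Suppose that the prime $p$ does not divide $N(\sigma)$. Let $S$ be a compact subsurface of a $p$-cover of $B$, whose boundary curves are essential in the closed cover and avoid the critical values. Then
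\[
e(S)=-\chi(S)/2 .
\]
\end{theorem}

\subsection{Conley--Zehnder indices and translation numbers}
Let $Y\to S^1$ be a bundle of hyperbolic surfaces. Choose a unitary connection on the vertical cotangent bundle which extends the Levi-Civita connections of the fibers, and let $-i\omega$ be its curvature. Then $\omega$ is closed and restricts to the area form on each fiber. Its kernel defines the Reeb flow of a symplectic mapping torus. A Reeb orbit $\gamma$ of degree one is a section of $Y$. Given a trivialization $\tau$ of $\Ver$ along it, it has both a Conley--Zehnder index and a translation number at infinity.

\begin{lemma}\label{cz}
For every mapping class, these choices can be made so that all Reeb orbits $\gamma$ of degree one are nondegenerate and satisfy
\[
|\CZ_\tau(\gamma)-2\rot_\tau(\gamma)|\le7 .
\]
\end{lemma}

\begin{proof}
We must join a point of Teichm\"uller space to its image under the mapping class. By Thurston's theorem, any two points differ by an earthquake along a measured lamination. The earthquake depends continuously on the lamination, and weighted simple closed curves are dense among measured laminations; see \cite{Ke}. So we can use a Fenchel--Nielsen twist along one simple closed geodesic, followed by an arbitrarily short path. We pause at the junctions so that the data are smooth.

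Along a Reeb trajectory there are two ways to transport vertical directions. One is the linearized flow $\Lambda$, and the other is the flat transport $\Theta$ at infinity. In a trivialization along the trajectory both are paths in $G$. We compare them on each segment.

For the short segment, fix a smooth family of hyperbolic surfaces, with a connection as above, over a ball about the endpoint. If the segment is short enough, compactness of the fiber gives $T^{-1}\Theta<\Lambda<T\Theta$ on all trajectories.

For the twist, use Fermi coordinates $(x,y)$ on a collar of the geodesic, and take the metrics
\[
dx^2+\cosh^2x\,(dy+tf(x)dx)^2,\qquad 0\le t\le1,
\]
where $f$ has compact support. Take the connection form $\sinh x\,(dy+tf(x)dx)$ on the collar, and the product connection outside it. On the collar
\[
\omega=\cosh x\,dx\wedge dy+f(x)\sinh x\,dt\wedge dx ,
\]
so the Reeb field is $\partial_t+f(x)\tanh x\,\partial_y$. Its flow preserves $x$ and the vector $\partial_y$. The angle between $\partial_y$ and the ray to the forward endpoint of the lifted geodesic depends only on $x$.

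Outside the collar, $\Lambda$ is the identity. The ray to an endpoint of an adjacent lift of the geodesic also has constant direction there. Indeed, this ray stays in one convex complementary region of the lifts, and the twist does not change the geometry of that region.

In both cases there are $\theta,\theta'\in\R$ such that $\Lambda_t(\theta)-\Theta_t(\theta')$ is constant, and we may take the constant in $[0,1)$. Monotonicity then gives $T^{-2}\Theta<\Lambda<T^2\Theta$.

Composing the two segments gives $T^{-3}\Theta<\Lambda<T^3\Theta$ for all trajectories. This survives a small Hamiltonian perturbation, which amounts to adding $iH\,dt$ to the connection. So we may assume nondegeneracy. On a closed orbit we then have $|\rot\Lambda-\rot\Theta|\le3$. Finally $\CZ_\tau=\lfloor\rot\Lambda\rfloor+\lceil\rot\Lambda\rceil$, which gives the bound.
\end{proof}

\begin{lemma}\label{stretch}
Suppose that $N(\sigma)\ne0$, and that $S\subset B$ has $n$ boundary circles, all in $B^\circ$. Then $|2e(S)+\chi(S)|\le7n$.
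\end{lemma}

\begin{proof}
Choose $J$ and $\omega$ so that, over a collar of each boundary circle, they are the cylindrical data of a mapping torus from Lemma \ref{cz}. Let $\hat S$ be $S$ with half-infinite cylinders attached. Perturb $J$ over the interior of $S$ so that all finite energy holomorphic sections over $\hat S$ are regular.

Insert longer and longer cylinders along $\partial S$. For every length there is a holomorphic section homotopic to $\sigma$. The integral of $\omega$ over it is fixed, so its energy is bounded independently of the length. There is no bubbling. A subsequence therefore converges on compact subsets of $\hat S$ to a finite energy section $u$, which is asymptotic to Reeb orbits $\gamma_1,\dots,\gamma_n$.

The compactification of $u$ is homotopic to $\sigma|_S$. So $\sum\rot_\tau(\gamma_i)=e(S)$ for a trivialization $\tau$ of $u^*\Ver$, where all ends are regarded as positive. Since $u$ is regular,
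\[
0\le\operatorname{ind}(u)=\chi(S)+\sum_i\CZ_\tau(\gamma_i)\le\chi(S)+2e(S)+7n .
\]
The same argument applies to the complementary subsurface $S'$. By \eqref{additive}, the quantities $2e+\chi$ for $S$ and $S'$ have sum zero. This proves the lemma.
\end{proof}

\subsection{Passing to covers (proof of Theorem \ref{half})}

\begin{lemma}\label{congruence}
If $\sigma'$ is the pullback of $\sigma$ to a $p$-cover, then $N(\sigma')\equiv N(\sigma)\pmod p$.
\end{lemma}

\begin{proof}
It suffices to treat one cyclic cover of degree $p$. Choose $\nabla$ generically, so that none of the $p$ twists of $L$ by characters of the deck group has a nonzero holomorphic section. Then the pulled-back operator $\dbar$ is invertible. The map $1-\mathcal K$ on the cover is $\Z/p$-equivariant, and its restriction to invariant sections is the map $1-\mathcal K$ on $B$.

By Proposition \ref{degree}, we need the standard fact that these two maps have congruent degrees. We recall the proof. Equivariant finite-dimensional approximation reduces it to a map on a representation $W_0\oplus W_1$, where $W_0$ is the fixed subspace. Near $W_0$, deform the map equivariantly to the product of its restriction to $W_0$ and the identity of $W_1$. The zeros in $W_0$ now contribute the degree of the restriction. The other zeros can be made regular equivariantly, and they come in free orbits with equal signs.
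\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
Let $S$ lie in the $p$-cover $B'$ and have $n$ boundary circles. Surface groups are residually free \cite{Ba}, and hence residually $p$. So for every $m$ there is a normal $p$-cover of $B'$, of some degree $d$, in whose deck group every boundary curve of $S$ has order at least $m$. The preimage of $S$ has at most $nd/m$ boundary circles. Its Euler number and Euler characteristic are $d$ times those of $S$.

By Lemma \ref{congruence} the count on this cover is nonzero. Lemma \ref{stretch} gives
\[
d\,|2e(S)+\chi(S)|\le 7nd/m .
\]
Now divide by $d$ and let $m\to\infty$.
\end{proof}

\section{The count for Lefschetz fibrations}\label{count}

\subsection{Reduction to smooth models}\label{models}
In this subsection we assume that all $c_i$ are elliptic; this includes the case $h=0$. Let $\mathcal A$ consist of outer collars $A_i$ of the circles $\partial S_i$. Let $\Delta_1,\dots,\Delta_n$ be small discs about the critical values. Removing the $S_i$, $A_i$ and $\Delta_k$ from $B$ leaves a planar surface $P$.

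Let $d_k\in G$ be the holonomy around $\partial\Delta_k$, in a trivialization of $L$ over $\Delta_k$. Trivialize $L$ away from one point, and join the boundary circles to a base point by suitable paths. This gives the relation
\begin{equation}\label{relation}
c_1\cdots c_h\,d_1\cdots d_n=T^{h-1},
\end{equation}
in which the factors are taken up to conjugacy.

The element $d_k$ comes from a lift of a Dehn twist that fixes one complementary region. It therefore has fixed points on the circle, and it moves all other points in one direction \cite{Sm}. By Lemma \ref{disc}(2) its translation number is zero. The direction is the same for all Lefschetz singularities. Applying \eqref{relation} to an exceptional section of any pencil of curves of genus at least two identifies it:
\[
d_k\le\id .
\]
By \eqref{defect}, a commutator has translation number at most $1$. Since $c_i$ is elliptic, we get $c_i<T$. The partial products of $(T^{-1}c_1)\cdots(T^{-1}c_h)d_1\cdots d_n$ thus form a chain
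\begin{equation}\label{chain}
\id=f_0>f_1>\dots>f_h\ge f_{h+1}\ge\dots\ge f_{h+n}=T^{-1}.
\end{equation}
When $h\ge2$ there are at least two strict steps, so $f_{i-1}^{-1}f_i>T^{-1}$ for $i\le h$. In other words $c_i>\id$. Each pair $(a_i,b_i)$ therefore lies in the open set
\[
\mathcal H=\{(a,b)\in G\times G:\ ba<ab<Tba\}.
\]

\begin{definition}
A \emph{model} consists of $h$ pairs of diffeomorphisms $(a_i,b_i)\in\mathcal H$ and a chain of diffeomorphisms satisfying \eqref{chain}. No relation between the pairs and the chain is required.
\end{definition}

We associate to a model a smooth admissible connection on $M$, in three steps.

\emph{Flat pieces.} Over a surface $S$ on which $L$ is trivialized, a flat connection with action $\rho:\pi_1(S)\to G$ is described by its leaves. These are functions $\theta_\xi(z)$ of $\xi\in\R$ and $z\in\tilde S$, such that $\xi\mapsto\theta_\xi(z)$ lies in $G$ and
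\[
\theta_{\rho(\gamma)\xi}(\gamma z)=\theta_\xi(z).
\]
The connection is smooth if $\theta$ is smooth and $\partial_\xi\theta>0$. For fixed $\rho$, these conditions are preserved by convex combinations whose coefficients are functions on $S$.

Choose a compactly supported $\chi\geq0$ on $\tilde S$ with $\sum_\gamma\chi(\gamma z)=1$. Suppose that $\rho$ acts by diffeomorphisms, and that $\theta^\sharp$ is a smooth family as above which need not be equivariant. Then
\begin{equation}\label{average}
\theta_\xi(z)=\sum_\gamma\chi(\gamma z)\,\theta^\sharp_{\rho(\gamma)\xi}(\gamma z)
\end{equation}
is smooth and equivariant. We use such a flat connection over each $S_i$, with holonomies $a_i,b_i$, and over $P$, with the holonomies prescribed by the chain.

\emph{Discs.} Near $\partial\Delta_k$ write $z=z_0e^{2\pi(s+it)}$, with $|z_0|$ the radius of $\Delta_k$, and extend the flat connection to $-1\le s\le0$. Its leaves satisfy $\theta_\xi(s,t+1)=\theta_{d_k\xi}(s,t)$. Put
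\[
\bar\theta_\xi(t)=\int_0^1\theta_\xi(0,t+y)\,dy,\qquad\text{so that}\qquad \partial_t\bar\theta_\xi=\theta_{d_k\xi}(0,t)-\theta_\xi(0,t)\le0 .
\]
On $-1\le s\le0$, interpolate from $\bar\theta$ to $\theta$ with a cutoff function of $s$. The connection stays flat, and at $s=-1$ it has the form $v=\bar v\,dt$ with $\bar v\le0$. On $-2\le s\le-1$ take $v=\chi_1(s)\bar v\,dt$, where $\chi_1$ increases from $0$ to $1$, and put $v=0$ further in. The result is convex, since on $\ker\alpha$ we have $d\alpha=-\chi_1'\bar v\,ds\wedge dt\ge0$. If $d_k=\id$, it is flat.

\emph{Necks.} In the trivialization coming from $S_i$, the holonomies at both ends of $A_i$ lie strictly between $\id$ and $T$. Connections over a circle with this property form a convex set, when they are described by their parallel transport maps. We interpolate across $A_i$ within this set. The $ds$-component is arbitrary.

The choices in this construction form a connected set, and they can be made continuously along a path of models. So a model has a well-defined degree, which is constant along paths.

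\begin{lemma}\label{reduction}
The degree of a model depends only on the path components in $\mathcal H$ of its pairs $(a_i,b_i)$. It equals $N(\sigma)$ when these are the components determined by $\sigma$.
\end{lemma}

\begin{proof}
Chains form a convex set, and paths in the open set $\mathcal H$ can be smoothed. This proves the first claim.

For the second, we find a model whose field is arbitrarily close to $V_X$, and apply Lemma \ref{neck}. By Lemma \ref{disc}(2), we can first choose the discs $\Delta_k$ so small that $|V_X|/\mathfrak m$ is small over them.

Next, smooth the pairs and the chain of $\sigma$ by convolution. This preserves \eqref{chain}. Over the $S_i$ and over $P$ with its collars, let $\theta^\sharp$ be a smoothing of the actual leaves which is close to them together with its first $z$-derivatives. Formula \eqref{average} returns the actual leaves when it is applied to the actual leaves and the actual action. Only finitely many terms occur over a fundamental domain. So the smoothed data give a connection that is uniformly close to $V_X|_M$.

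On the collars of the discs, the leaves have slope $O(\ell^{3/2})$ in the coordinates $(s,t)$. The same bound then holds for the filling, so it too is small compared with $\mathfrak m$. Over the $A_i$, use any close smooth approximation of $V_X|_M$. Its holonomies are still elliptic. Finally, extend the boundary connection to a smooth field close to $V_X$.
\end{proof}

\subsection{One-holed tori}

\begin{lemma}\label{handle}
Let $(a,b)\in\mathcal H$, where $a$ and $b$ have fixed points in $\R$, and let $w=w(a,b)$.
\begin{enumerate}
\item We have $1\le w<\infty$ and $\rot(a^{-1}b^{-1}ab)\le1/w$.
\item Keeping $a$ fixed, one can deform $b$ within $\mathcal H$ until it has exactly $2w$ fixed points on the circle, alternately attracting and repelling.
\item All such pairs with $w=2$ lie in one path component of $\mathcal H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $U^\pm=\{x:\pm(ax-x)>0\}$. If $ax\ge x$, then $a(bx)>b(ax)\ge bx$. Hence
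\[
b(\R\setminus U^-)\subset U^+,\qquad b^{-1}(\R\setminus U^+)\subset U^- .
\]
In particular every fixed point of $b$ lies in $U^+\cup U^-$. Call a component of $U^\pm$ \emph{marked} if it contains a fixed point of $b$. By compactness there are finitely many marked components modulo $T$.

A marked component $I$ of $U^+$ satisfies $b(\bar I)\subset I$, and a marked component $I'$ of $U^-$ satisfies $b^{-1}(\bar I')\subset I'$. So $b-\id$ changes sign from $+$ to $-$ across $I$, and from $-$ to $+$ across $I'$. The two kinds therefore alternate, and there are $w\ge1$ of each modulo $T$.

Let $x_k$ be the successive left endpoints of the marked components of $U^+$. Let $y$ be the right endpoint of the marked component of $U^-$ between $x_k$ and $x_{k+1}$. Then $ab(x_k)<y$, $b^{-1}(y)<y$ and $a^{-1}(y)=y$. So $a^{-1}b^{-1}ab(x_k)<y\le x_{k+1}$. Since $x_{k+w}=x_k+1$, the bound on the translation number follows. Note that we have used only $ba<ab$.

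(2) Identify a marked component $I\subset U^+$ with $\R$ so that $a(x)=x+1$. Then $b|_I$ is a bounded increasing function with $b(x+1)<b(x)+1$. The average
\[
\bar b(x)=\int_{-1/2}^{1/2}b(x+y)\,dy
\]
has the same limits at $\pm\infty$ and satisfies $0<\bar b'<1$. So it has exactly one fixed point.

Deform $b|_I$ linearly to $\bar b$, and do the same on the translates of $I$ by $T$. On $I$ the inequality $ba<ab$ persists. The inequality $ab<Tba$ holds there because both $ab(x)$ and $ba(x)$ lie in $I$. Outside these intervals nothing changes. To treat the marked components of $U^-$, apply the same argument to $(a^{-1},b^{-1})\in\mathcal H$.

(3) By (2), we may assume that $b$ has four fixed points on the circle, alternately attracting and repelling. All such elements are conjugate in the connected group $G$, so we may fix $b$. Let $E$ range over the components of $\{b<\id\}$, and $E'$ over those of $\{b>\id\}$. Each contains a fixed point of $a$, because its endpoints lie in $U^+$ and $U^-$. As in (1), the inequality $ba<ab$ gives
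\[
a(\bar E)\subset E,\qquad a^{-1}(\bar E')\subset E' .
\]

Consider all $a\in G$ with these inclusions. Such an $a$ is specified by the embeddings $a|_{\bar E}$ and $a^{-1}|_{\bar E'}$, together with arbitrary increasing homeomorphisms between the remaining intervals. We examine the condition $ba(x)<ab(x)$ in three cases.
\begin{itemize}
\item For $x\in\bar E$, it involves only $a|_{\bar E}$. It is a convex condition in a coordinate on $E$ in which $b$ is a translation.
\item For $ax\in\bar E'$, it is in the same way a convex condition on $a^{-1}|_{\bar E'}$.
\item For all other $x$ it is automatic, because $b(ax)<ax<a(bx)$.
\end{itemize}
So the set of these $a$ with $ba<ab$ is path connected. Each has fixed points and has $w=2$. By (1), the commutator has translation number at most $\frac12$, so $ab<Tba$ holds as well.
\end{proof}

\begin{lemma}\label{types}
\leavevmode
\begin{enumerate}
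\item A model with some $w_i=1$ has degree zero.
\item The degree of a model does not change when a pair with $w=0$ is replaced by another pair with $w=0$. The same holds for $w=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $a_i$ or $b_i$ by a power of $T$ only changes the trivialization of $L$ over $S_i$. So Lemma \ref{handle} applies whenever $w_i\neq0$.

(1) By Lemmas \ref{reduction} and \ref{handle}(2), and a conjugation, we may assume that $b_i$ is a hyperbolic M\"obius transformation. Over an annulus about the corresponding curve, take the boundary connection to be a constant infinitesimal M\"obius transformation times $dt$. Extend it holomorphically over the disc.

Identify the open disc conformally with the strip $|\re\zeta|<1$, so that the field becomes $i\kappa\,dt$ with $\kappa\ne0$ real. Equation \eqref{cr} reads $\partial_s\zeta+i(\partial_t\zeta-i\kappa)=0$. Therefore
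\[
\frac d{ds}\int_0^1\re\zeta\,dt=-\kappa .
\]
Choose $j$ so that this annulus has length greater than $2/|\kappa|$. Then there is no solution in $D$, and the degree is zero.

(2) The case $w=2$ is Lemma \ref{handle}(3). Let $w(a,b)=0$. After a diffeomorphism supported in $S_i$, we may assume that $a$ is elliptic. After a change of trivialization, $\id<a<T$. Add to $\mathcal A$ an annulus about the curve with holonomy $a$. This does not change the degree.

What remains of $S_i$ is a flat pair of pants. Its holonomy is determined by $a$ and $a'=b^{-1}ab$, and these satisfy
\[
\id<a<a'<T .
\]
Such pairs $(a,a')$ form a convex set. On this set all three boundary holonomies $a$, $a'$ and $a^{-1}a'$ lie strictly between $\id$ and $T$. So we can join any two of these flat connections, and fill in the necks along the way as in Section \ref{models}.
\end{proof}

\subsection{The Fuchsian model}
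Give $B$ a hyperbolic metric, and let $L$ be a square root of its canonical bundle $K$. The metric identifies $\bar L$ with $\bar K\otimes L$, so complex conjugation defines an antilinear map $\Phi:L\to\bar K\otimes L$. Let $\nabla^L$ be the unitary connection induced by the Levi-Civita connection. With the appropriate constant normalization of $\Phi$, the real linear connection
\[
d_\varrho=\nabla^L+\Phi
\]
is flat. Its holonomy $\varrho$ is the lift to $SL_2(\R)$ of the Fuchsian group determined by the spin structure $L$ \cite{Hi}. Every lift arises in this way.

Along a closed geodesic, consider a unit section of $L$ whose square is dual to the tangent vector. It is $\nabla^L$-parallel, and $\Phi$ is constant in this frame. This has two consequences. First, $e(S_i)=-\chi(S_i)/2=\frac12$ for the flat bundle of rays. Second, the holonomy of the geodesic has positive trace exactly when the frame closes up. For a simple geodesic, this is the condition that the quadratic form $q$ of the spin structure takes the value $1$ \cite{Jo}.

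A holonomy of negative trace fixes no ray, so it is elliptic in our sense. If both generators of $\pi_1(S_i)$ have positive trace, then each fixes four rays. These rays alternate because the axes cross, so $w_i=2$. By \cite{At71,Jo} we therefore have
\begin{equation}\label{arf}
\dim H^0(B;L)\equiv\Arf(q)\equiv\#\{i:w_i=2\}\pmod2 .
\end{equation}
The signs of the lifts of the $2h$ generators are arbitrary. So every sequence in $\{0,2\}^h$ occurs as $(w_1,\dots,w_h)$.

\begin{lemma}\label{linear}
The flat connection on the rays of $(L,d_\varrho)$ has degree $(-1)^{\dim H^0(B;L)}$.
\end{lemma}

\begin{proof}
Use the complex structure of the hyperbolic metric. Transport $d_\varrho$ to $D$ by $\nu\mapsto\nu/\sqrt{1+|\nu|^2}$. This map takes a linear vector field $\nu\mapsto Q\nu$ to
\[
\zeta\mapsto Q\zeta-\langle Q\zeta,\zeta\rangle\zeta .
\]
So we obtain a smooth field on $\bar D$, tangent to $M$, with the required boundary connection.

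Let $u$ be a solution in $D$, and let $\nu$ be the corresponding section of $L$. At each point $d_\varrho\nu$ is a complex linear map followed by an orientation-preserving isomorphism. Let $\Omega$ be the parallel area form on $L$. Then $\Omega(d_\varrho\nu\wedge d_\varrho\nu)\ge0$, with equality only where $d_\varrho\nu=0$. This form is exact, so $\nu$ is parallel, and hence zero. Thus $u=0$ is the only solution.

The linearization at $0$ is $\dbar_L+\Phi$. We compute its sign as in \cite{LP}. For a section $\nu$ of $L$ we have $\int\nu\,\dbar_L\nu=\frac12\int d(\nu^2)=0$, while $\int\nu\,\Phi\nu$ is a fixed nonzero multiple of $\|\nu\|^2$. So $\dbar_L+t\Phi$ is invertible for all $t>0$. The same identity shows that $\Phi$ induces an antilinear isomorphism from the kernel of $\dbar_L$ to its cokernel. For small $t$, the sign of $\dbar_L+t\Phi$ is the orientation sign of this isomorphism, which is $(-1)^{\dim H^0(B;L)}$.
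\end{proof}

\subsection{Computation of the count (proof of Theorem \ref{lefschetz})}

\begin{proof}[Proof of Theorem \ref{lefschetz}]
Suppose first that $h=0$. By Lemma \ref{reduction} we may use any chain, and we choose one consisting of translations. The boundary connection can then be taken unitary, and we extend it linearly. Equation \eqref{cr} becomes the equation for holomorphic sections of a line bundle of degree $-1$ on the sphere. Its only solution is $0$, which is regular and positive. So $N(\sigma)=1$.

Now let $h\ge2$, and suppose that $N(\sigma)\ne0$. Theorem \ref{half} gives $\rot c_i=e(S_i)=\frac12$. So every $c_i$ is elliptic, and Lemma \ref{handle}(1) gives $w_i\le2$. Lemmas \ref{reduction} and \ref{types}(1) exclude $w_i=1$. This proves the vanishing statement.

Conversely, suppose that every $c_i$ is elliptic and every $w_i$ is $0$ or $2$. Choose a Fuchsian model with the same sequence $(w_i)$. It is a model in the sense of Section \ref{models}, with all $d_k=\id$. By Lemmas \ref{reduction} and \ref{types}(2), its degree is $N(\sigma)$. It is flat everywhere, so we may discard the necks and use any complex structure on $B$. Lemma \ref{linear} and \eqref{arf} now give $N(\sigma)=\prod(1-w_i)$.
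\end{proof}

\section{The count for surface bundles}\label{bundles}
Until Section \ref{applications}, $X\to B$ is a surface bundle, $h\ge2$, and $\Gamma=\pi_1(B)$.

\subsection{Comparison with a Fuchsian action}
Fix a hyperbolic metric on $B$. The unit circle bundle of $K=T^*B$ is flat, through the endpoints of geodesic rays. Write $\rot^0$ for its translation numbers. The unit cotangent field of a closed geodesic is a closed leaf. So by the Poincar\'e--Hopf theorem, this bundle has Euler number $-\chi(S)$ on each subsurface $S$ with essential boundary.

Choose an isomorphism $L^2\cong K$ of smooth line bundles. For $\gamma\in\Gamma$ define
\[
\varphi(\gamma)=2\rot_\tau(\gamma)-\rot^0_{\tau^2}(\gamma).
\]
This does not depend on $\tau$. It is invariant under conjugation, and $\varphi(\gamma^m)=m\varphi(\gamma)$ for $m\in\Z$. We extend $\varphi$ additively to oriented multicurves. If $S$ has essential boundary, then
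\begin{equation}\label{boundary}
\varphi(\partial S)=2e(S)+\chi(S).
\end{equation}

\begin{lemma}\label{simple}
Suppose that $\varphi(\partial S)=0$ for every embedded pair of pants $S\subset B$ with essential boundary. Then there is a class in $H^1(B;\R)$ that agrees with $\varphi$ on all simple closed curves.
\end{lemma}

\begin{proof}
If a pair of pants has an inessential boundary curve, then its other two boundary curves are conjugate to inverse elements of $\Gamma$. So $\varphi(\partial S)=0$ for every embedded pair of pants.

Two homologous embedded oriented multicurves are regular level sets of homotopic maps $B\to S^1$. In a generic homotopy the level set changes by isotopies, births, deaths and saddle moves. Each saddle move is spanned by an embedded pair of pants. So on embedded multicurves $\varphi$ descends to a function $\bar\varphi$ on $H_1(B;\Z)$. This function is homogeneous, and we extend it to rational homology.

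Put $\delta(x,y)=\bar\varphi(x+y)-\bar\varphi(x)-\bar\varphi(y)$. If $x\cdot y=0$, then $x$ and $y$ lie in the span of two disjoint simple closed curves, so $\delta(x,y)=0$. If $x\cdot y\ne0$, use $h\ge2$ to choose $x',y'$ orthogonal to $x$ and $y$, with $x'\cdot y'=-x\cdot y$. For both choices of sign we have $(x\pm x')\cdot(y\pm y')=0$. Hence
\[
0=\delta(x\pm x',y\pm y')=\delta(x,y)\pm\delta(x',y').
\]
So $\delta(x,y)=0$, and $\bar\varphi$ is linear.
\end{proof}

\begin{proposition}\label{homomorphism}
If $N(\sigma)\ne0$, then $\varphi:\Gamma\to\R$ is a homomorphism.
\end{proposition}

\begin{proof}
Choose a prime $p$ not dividing $N(\sigma)$. By Theorem \ref{half} and \eqref{boundary}, Lemma \ref{simple} applies to $B$ and to each normal $p$-cover $B'$. It gives classes $\bar\varphi$ and $\bar\varphi'$. The class $\bar\varphi'$ is invariant under the deck group, so it is pulled back from $B$. Evaluating on full preimages of simple closed curves shows that it is the pullback of $\bar\varphi$.

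It remains to show that each $\gamma\neq1$ which is not a proper power has a power that lifts to a simple closed geodesic in a normal $p$-cover. This will give $\varphi(\gamma)=\bar\varphi(\gamma)$.

The elements $k\in\Gamma$ that move the axis of $\gamma$ to a geodesic crossing it form finitely many double cosets $\langle\gamma\rangle k_i\langle\gamma\rangle$. No $k_i$ commutes with $\gamma$. Choose a finite $p$-group quotient of $\Gamma$ in which all commutators $[k_i,\gamma]$ are nontrivial. Its kernel misses all these double cosets. So the axis projects to a simple closed geodesic in the corresponding cover.
\end{proof}

\subsection{Spin-Fuchsian sections (proof of Theorem \ref{bundle})}
We use three classical facts about orientation-preserving actions of $\Gamma$ on the circle.
\begin{enumerate}
\item[(F1)] An action with nonzero Euler number admits a continuous monotone degree one semiconjugacy to a minimal action. This minimal action is a $k$-fold cyclic cover of a \emph{strongly proximal} minimal action, that is, one in which any proper closed arc can be mapped into any open arc \cite[\S5]{Gh}. Passing to the quotient multiplies the Euler number by $k$.
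\item[(F2)] The Euler number is at most $2h-2$ in absolute value. This is the Milnor--Wood inequality; see \cite{Gh}.
\item[(F3)] An action with Euler number $2h-2$ is semiconjugate to a Fuchsian action \cite{Mat}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{bundle}]
Suppose that $N(\sigma)\ne0$. Apply \eqref{defect} to the Fuchsian action and use Proposition \ref{homomorphism}. For all lifts $f,f'\in G$ of holonomies of $\sigma$ we get
\begin{equation}\label{halfdefect}
|\rot(ff')-\rot f-\rot f'|\le\tfrac12 .
\end{equation}
The same holds for the minimal action in (F1).

By (F2) we have $k\le2$. Suppose that $k=1$. Choose disjoint intervals in $\R$, in the order
\[
I^-<I^+<E^-<E^+<I^-+1 .
\]
By strong proximality, there is a lift $f'$ of a group element that maps the gap between $I^-$ and $I^-+1$ into $I^+$. There is also a lift $f$ that maps the gap between $E^-$ and $E^-+1$ into $E^+$. Both have fixed points. But
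\[
ff'(E^+)\subset f(I^+)\subset E^+-1,
\]
so $\rot(ff')=-1$. This contradicts \eqref{halfdefect}.

Hence $k=2$. The quotient action has Euler number $2h-2$, so by (F3) it is semiconjugate to a Fuchsian action. The lifts of elements of $PSL_2(\R)$ to the double cover of the circle form $SL_2(\R)$. Lifting the semiconjugacy to the double covers shows that $\sigma$ is spin-Fuchsian.

Conversely, let $\sigma$ be spin-Fuchsian. Semiconjugacy preserves translation numbers, so $\rot c_i=\frac12$. For the same reason $w_i=0$ unless both generators of $\pi_1(S_i)$ have positive trace. In the latter case, the preimages of the two arcs counted by \eqref{wdef} in the Fuchsian model lie in distinct components of $\{a_i>\id\}$. Both contain fixed points of $b_i$. So $w_i\ge2$, and Lemma \ref{handle}(1) gives $w_i=2$. Theorem \ref{lefschetz} and \eqref{arf} now give $N(\sigma)=(-1)^{\Arf(q_\sigma)}$.
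\end{proof}

\subsection{Applications and an example}\label{applications}

\begin{proof}[Proof of Corollary \ref{sw}]
We use two theorems of Taubes \cite{Ta} about closed symplectic $4$-manifolds with $b_2^+>1$. First, $SW_X(\mathfrak s_0+\mathrm{PD}(A))$ equals, up to sign, the Gromov invariant $Gr(A)$. Second, it vanishes unless $A^2=K_X\cdot A$. For the class of a section we have $K_X\cdot A=2h-2-A^2$. So we may assume that $A^2=h-1$.

Choose a fibered $J$ which preserves the $\omega$-orthogonal complements of the fibers. It is compatible with $\omega+C\pi^*\omega_B$. After a generic Hamiltonian perturbation of $\omega$, all holomorphic sections are regular. Since the fibers are irreducible, a $J$-holomorphic cycle in the class $A$ consists of a section and $k\ge0$ fibers. The section has square $h-1-2k$, and hence index $-4k$. So $k=0$.

Thus the only $J$-holomorphic cycles in the class $A$ are finitely many regular embedded sections. By Gromov compactness and the implicit function theorem, the curves counted by $Gr(A)$ for a nearby generic almost complex structure are their deformations. The normal operator of a section is its vertical linearized operator, so the signs agree with ours. Hence $Gr(A)=\sum N(\sigma)$.
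\end{proof}

\begin{proof}[Proof of Corollary \ref{existence}]
By compactness, a class with $N(\sigma)\ne0$ contains a holomorphic section for every fibered $J$, and there are only finitely many such classes. Two distinct homotopic holomorphic sections of square $-1$ would violate positivity of intersections. Finally, a holomorphic section of a holomorphic family of curves of genus at least two has nonpositive square \cite{Ar}, whereas $h-1>0$.
\end{proof}

\begin{remark}
Suppose that a surface bundle has a fiberwise involution that fixes a section $\sigma$ of square $h-1$ and acts as $-1$ on $L$. The involution induces a half-turn of the circle at infinity, which commutes with the holonomy. The quotient action has Euler number $2h-2$. By (F3), $\sigma$ is spin-Fuchsian, so $N(\sigma)=\pm1$.

The Atiyah--Kodaira bundles \cite{At69} are double covers of products $B\times C$, branched along disjoint graphs of unramified coverings $B\to C$. Each graph has square $2-2h$, so each ramification curve is a section of square $1-h$. After the orientation of $B$ is reversed, these sections have square $h-1$ and are spin-Fuchsian.
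\end{remark}

\end{document}
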